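\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\PPAD}{\textbf{PPAD}}
\newcommand{\MPE}{\textsc{Markov-Perfect Equilibrium}}
\newcommand{\EOL}{\textsc{End of the Line}}

\title{A Short Proof that Computing Markov Perfect Equilibrium\\
in General-Sum Stochastic Games is PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic games are the basic model of multi-agent reinforcement learning, and
Markov perfect equilibrium (MPE) is their standard solution concept. Deng, Li,
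Mguni, Wang and Yang proved that approximating an MPE of a finite discounted
stochastic game to exponential precision is \PPAD-complete. We give a simpler
proof of the full theorem. For each agent and state we keep one unconstrained
vector, and cut it at the level where the parts above the cut sum to one. Those
parts are read as the agent's action probabilities, and the level as the agent's
value. The equilibrium conditions become a fixed-point equation on a cube for a
map that looks only one step ahead. No policy is ever evaluated, and a point
with residual $\epsilon$ gives a $2\epsilon/(1-\gamma)$-approximate MPE directly.
\end{abstract}

\section{Introduction}

Shapley~\cite{shapley} introduced stochastic games (SGs), in which the agents'
simultaneous actions determine both their present rewards and the law of the
next state. Fink~\cite{fink} and Takahashi~\cite{takahashi} showed that every
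finite discounted SG has an equilibrium in stationary strategies, now called a
Markov perfect equilibrium (MPE). Since Littman~\cite{littman}, finding such
equilibria has been a central goal of multi-agent reinforcement learning.

The complexity of this task is known. It is \PPAD-hard because normal-form games
are a special case~\cite{dgp,cdt}, and it stays hard for turn-based
games~\cite{jms,dgz,hn}. Membership in \PPAD{} was proved by Deng, Li, Mguni,
Wang and Yang~\cite{deng}. They apply Nash's map~\cite{nash} to the gains from
changing a strategy at a single state. Their analysis needs a perturbation bound
for the matrix $(I-\gamma P^\pi)^{-1}$, a case analysis that turns a residual
$\epsilon$ into a gain of order $\sqrt\epsilon$, and a comparison of two linear
programs to pass from single-state deviations to arbitrary ones. Jin, Muthukumar
and Sidford~\cite{jms} gave another proof, stated for inverse-polynomial
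accuracy and polynomially bounded $1/(1-\gamma)$. They also use maps of Nash's
form, one of which is built from one-step Bellman gains.

Two other fixed-point formulations are close. Barakat, Panageas and
Varvitsiotis~\cite{bpv} characterize equilibria as the fixed points of projected
policy gradient, using a gradient domination inequality. Filos-Ratsikas, Hansen,
H{\o}gh and Hollender~\cite{fhhh} place exact equilibria in \textbf{FIXP} by
keeping values and strategies as separate variables and computing best responses
with a gate for convex programs.

Thus each of these maps either evaluates the infinite-horizon value of the
current profile or contains an optimization subroutine, and the proof has to
analyze that component.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering\emph{Can \PPAD{} membership be proved
with an explicit map that looks only one step ahead?}}}
\end{center}

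We show that it can. The proof covers any number of agents, with both the
discount factor and the precision written in binary.

\subsection{Intuitions and a Sketch of the Proof}

Fix an agent and a state. Let $\pi(b)$ be the probability of action $b$, let
$q(b)$ be the payoff for playing $b$ once and then collecting the continuation
value, and let $v$ be the value of the state. In equilibrium $q(b)\le v$ for all
$b$, with equality when $\pi(b)>0$. So in the vector $z=\pi+q$, the part above
the level $v$ is exactly $\pi$. Since $\pi$ sums to one, $z$ alone determines
both $v$ and $\pi$. We take $z$ as the unknown.

\textbf{i)} From an arbitrary $z$ we read off $v$ and $\pi$ in this way
(Lemma~\ref{lem:threshold}), compute $q$ by one step of lookahead, and set
$f(z)=\pi+q$. This is a polynomial in $(\pi,v)$, so its Lipschitz bound is
immediate (Lemma~\ref{lem:lipschitz}).

\textbf{ii)} The residual is $f(z)-z=q-\min(z,v)$. A small residual therefore
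says, coordinate by coordinate, that the Bellman optimality conditions nearly
hold (Lemma~\ref{lem:approx}). This identity takes the place of the analysis of
Nash's map.

\textbf{iii)} We finish with the standard fact that approximate Brouwer fixed
points can be found in \PPAD{} (Proposition~\ref{prop:brouwer}). That fact does
not involve games. It plays the role that the path-following algorithm of van
der Laan and Talman~\cite{lt} plays in~\cite{deng}, and we claim no saving in
this step. The simplification lies in i) and ii), which are proved in full.

The ingredients are classical. Treating values as unknowns goes back to Fink and
Takahashi. The coordinates ``strategy plus payoff'' come from the structure
theorem of Kohlberg and Mertens~\cite{km} and are an instance of Robinson's
normal map~\cite{robinson}. The global Newton method of Govindan and Wilson is
built on these coordinates and has been extended to SGs~\cite{gw}. Cutting a
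vector at a level is Euclidean projection onto the simplex, which was used for
normal-form equilibria in~\cite{gps,ey}. The last step of Lemma~\ref{lem:approx}
is the usual Bellman residual argument, as in~\cite{wb}. What we add is to use
the level of the cut as the continuation value, and the membership proof that
results.

\section{Stochastic Games}

We follow the model of~\cite{deng}. Throughout, $x_+=\max(x,0)$, the norm
$\|\cdot\|$ is the maximum norm, and $\Delta(X)$ is the set of probability
distributions on $X$.

\begin{definition}[Stochastic Game]
A stochastic game $\mathcal{SG}=\langle n,\bbS,\bbA,P,r,\gamma\rangle$ has $n$
agents, a finite state set $\bbS$, a finite set
$\bbA=\bbA^1\times\dots\times\bbA^n$ of joint actions, and a discount factor
$\gamma\in[0,1)$. When $a\in\bbA$ is played in state $s$, agent $i$ earns
$r^i(s,a)\in[0,R_{\max}]$ and the state moves to $s'$ with probability
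$P(s'|s,a)$.
\end{definition}

\begin{definition}[Strategy and Value Function]
A strategy of agent $i$ is a map $\pi^i:\bbS\to\Delta(\bbA^i)$, and
$\pi^i(s,b)$ is the probability that it gives to action $b$ in state $s$. For a
profile $\pi=(\pi^i,\pi^{-i})$, the value $V_i^\pi(s)$ is agent $i$'s expected
discounted total reward starting from $s$. It satisfies the Bellman equation
\begin{equation}\label{eq:bellman}
V_i^\pi(s)=\sum_{a\in\bbA}\ \prod_{j=1}^n\pi^j(s,a^j)
\Big[r^i(s,a)+\gamma\sum_{s'}P(s'|s,a)\,V_i^\pi(s')\Big].
\end{equation}
We write $P^\pi(s'|s)=\sum_a\prod_j\pi^j(s,a^j)\,P(s'|s,a)$ for the transition
probabilities under $\pi$.
\end{definition}

\begin{definition}[$\epsilon$-approximate MPE]
A profile $\pi$ is an $\epsilon$-approximate MPE if
$V_i^{\sigma,\pi^{-i}}(s)\le V_i^\pi(s)+\epsilon$ for every agent $i$, every
strategy $\sigma$ of that agent, and every state $s$. It is an MPE if this holds
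with $\epsilon=0$.
\end{definition}

\section{The Class PPAD and the \MPE{} Problem}

An instance of \EOL{} is a directed graph on $\{0,1\}^N$ with all indegrees and
outdegrees at most one, presented by successor and predecessor circuits, in
which $0^N$ is a source. The task is to find a sink or another source. The class
\PPAD{}~\cite{papadimitriou} consists of the search problems that reduce to
\EOL{} in polynomial time.

\begin{definition}[\MPE]
Given a stochastic game, with $P$ and $r$ listed as tables and all numbers
rational and in binary, and given a positive integer $L$ in binary, find a
$1/L$-approximate MPE.
\end{definition}

\begin{theorem}[Main Theorem; Deng et al.~\cite{deng}]\label{thm:main}
\MPE{} is \PPAD-complete.
\end{theorem}

The theorem is the conjunction of the next two lemmas. The first is proved in
the usual way.

\begin{lemma}\label{lem:hard}
\MPE{} is \PPAD-hard.
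\end{lemma}

\begin{proof}
Chen, Deng and Teng~\cite{cdt} proved that it is \PPAD-hard to find a
$1/m$-approximate Nash equilibrium of an $m\times m$ bimatrix game with payoffs
in $[0,1]$. This is the case of two agents, one state, $\gamma=0$ and $L=m$.
\end{proof}

\begin{lemma}\label{lem:member}
\MPE{} is in \PPAD.
\end{lemma}

The only outside result used for Lemma~\ref{lem:member} is the computational
form of Brouwer's theorem. We state it for Lipschitz maps on cubes, which are a
special case of the polynomially computable and polynomially continuous maps of
Etessami and Yannakakis.

\begin{proposition}[{\cite[Proposition~2.2]{ey}}; see also~\cite{papadimitriou}]
\label{prop:brouwer}
Let each instance $I$ specify a map $f_I$ from a cube $[-M,M]^D$ to itself that
is $\lambda$-Lipschitz in the maximum norm. Suppose that $D$ is polynomial in
$|I|$, that $D$ and the rationals $M,\lambda$ are computable from $I$ in
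polynomial time, and that for rational $z$ the point $f_I(z)$ is rational and
computable from $(I,z)$ in polynomial time. Then the following problem is in
\PPAD: given $I$ and a rational $\epsilon>0$ in binary, find a rational $z$ in
the cube with $\|f_I(z)-z\|\le\epsilon$.
\end{proposition}

\section{On the Existence of MPE}

We first construct the map, starting with the level at which a vector is cut.

\begin{lemma}\label{lem:threshold}
For each $x\in\bbR^m$ there is a unique $\tau(x)\in\bbR$ with
$\sum_k(x_k-\tau(x))_+=1$. It satisfies $|\tau(x)|\le\|x\|+1$ and
$|\tau(x)-\tau(y)|\le\|x-y\|$. For rational $x$ it is rational and computable in
polynomial time.
\end{lemma}

\begin{proof}
Let $\mu=\max_kx_k$ and $\phi_x(t)=\sum_k(x_k-t)_+$. The function $\phi_x$ is
continuous, strictly decreasing for $t\le\mu$ and zero for $t\ge\mu$, and
$\phi_x(\mu-1)\ge1$. So $\tau(x)$ exists, is unique, and lies in $[\mu-1,\mu]$.
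As $\phi_x$ is piecewise linear with breakpoints $x_k$, we find $\tau(x)$ by
sorting and solving a linear equation. If $\delta=\|x-y\|$, then
$\phi_y(\tau(x)+\delta)\le\phi_x(\tau(x))=1$, so $\tau(y)\le\tau(x)+\delta$. The
same holds with $x$ and $y$ exchanged.
\end{proof}

Let $z$ be a real vector with one coordinate $z^i(s,b)$ for each agent $i$,
state $s$ and action $b\in\bbA^i$, and let $D$ be the number of coordinates.
From $z$ define
\begin{align}
v^i(s)&=\tau\big(z^i(s,\cdot)\big),\qquad\qquad
\pi^i(s,b)=\big(z^i(s,b)-v^i(s)\big)_+,\label{eq:decode}\\
q^i(s,b)&=\sum_{a\in\bbA:\,a^i=b}\ \prod_{j\ne i}\pi^j(s,a^j)
\Big[r^i(s,a)+\gamma\sum_{s'}P(s'|s,a)\,v^i(s')\Big],\label{eq:q}\\
f(z)&=\pi+q.\label{eq:f}
\end{align}
By the definition of $\tau$, the vector $\pi$ is a strategy profile for every
$z$. We call it \emph{the profile of $z$}. The numbers $v^i(s)$ are simply read
off from $z$, and are not assumed to be the values of $\pi$.

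\begin{lemma}\label{lem:lipschitz}
Let $M=(R_{\max}+2)/(1-\gamma)$. Then $f$ maps $[-M,M]^D$ into itself and is
$\lambda$-Lipschitz on this cube, where $\lambda=3+2n|\bbA|M$.
\end{lemma}

\begin{proof}
On the cube $\|v\|\le M+1$, so each bracket in~\eqref{eq:q} has absolute value
at most $R_{\max}+\gamma(M+1)\le M-1$. Each $q^i(s,b)$ is a weighted average of
brackets, so $\|f(z)\|\le1+(M-1)=M$.

Now move $z$ by $\delta$ within the cube. Then $v$, and hence each bracket,
moves by at most $\delta$, and $\pi$ moves by at most $2\delta$. Each weight
in~\eqref{eq:q} is a product of fewer than $n$ numbers in $[0,1]$, so it moves
by at most $2n\delta$. Changing first the brackets and then the at most $|\bbA|$
weights, we see that $q$ moves by at most $\delta+2n|\bbA|M\delta$. Adding the
$2\delta$ for $\pi$ gives the claim.
\end{proof}

The theorem of Fink and Takahashi is a by-product.

\begin{theorem}
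The map $f$ has a fixed point, and the profile of every fixed point is an MPE.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lipschitz} and Brouwer's theorem give a fixed point. The second
claim is the case $\epsilon=0$ of Lemma~\ref{lem:approx} below.
\end{proof}

\section{PPAD Membership of \MPE}

\subsection{The Approximation Guarantee}

\begin{lemma}\label{lem:approx}
If $\|f(z)-z\|\le\epsilon$, then the profile $\pi$ of $z$ is a
$2\epsilon/(1-\gamma)$-approximate MPE.
\end{lemma}

\begin{proof}
Fix an agent $i$ and drop the superscript $i$ from $z$, $v$ and $q$.
By~\eqref{eq:decode} we have $z(s,b)-\pi^i(s,b)=\min\big(z(s,b),v(s)\big)$.
Hence the $(i,s,b)$ coordinate of $f(z)-z$ is
\[
q(s,b)-\min\big(z(s,b),v(s)\big).
\]
The minimum is always at most $v(s)$, and it equals $v(s)$ when $\pi^i(s,b)>0$.
Therefore
\begin{equation}\label{eq:slack}
q(s,b)-v(s)\le\epsilon\ \text{ for all } b,
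\qquad\quad
q(s,b)-v(s)\ge-\epsilon\ \text{ if }\pi^i(s,b)>0.
\end{equation}

For any strategy $\sigma$ of agent $i$, let $e_\sigma=V_i^{\sigma,\pi^{-i}}-v$.
Substituting $V_i^{\sigma,\pi^{-i}}=v+e_\sigma$ in the Bellman
equation~\eqref{eq:bellman} for the profile $(\sigma,\pi^{-i})$, and
using~\eqref{eq:q}, gives
\[
e_\sigma(s)=\sum_b\sigma(s,b)\big(q(s,b)-v(s)\big)
+\gamma\sum_{s'}P^{\sigma,\pi^{-i}}(s'|s)\,e_\sigma(s').
\]
At a state where $e_\sigma$ is largest, the first part of~\eqref{eq:slack} gives
$\max e_\sigma\le\epsilon+\gamma\max e_\sigma$. For $\sigma=\pi^i$, at a state
where $e_{\pi^i}$ is smallest, the second part gives
$\min e_{\pi^i}\ge-\epsilon+\gamma\min e_{\pi^i}$. So for every $\sigma$ and $s$,
\[
V_i^{\sigma,\pi^{-i}}(s)-V_i^\pi(s)=e_\sigma(s)-e_{\pi^i}(s)
\le\frac{\epsilon}{1-\gamma}+\frac{\epsilon}{1-\gamma}.\qedhere
\]
\end{proof}

\subsection{Reaching \EOL}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
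Let $(\mathcal{SG},L)$ be an instance, and take $R_{\max}$ to be its largest
reward. The dimension $D$ is at most the number of entries in the reward tables,
and $M$ and $\lambda$ are computable in polynomial time. By
Lemma~\ref{lem:threshold}, formulas \eqref{eq:decode}--\eqref{eq:f} evaluate $f$
exactly at rational points in polynomial time. With Lemma~\ref{lem:lipschitz},
all hypotheses of Proposition~\ref{prop:brouwer} hold.

Take $\epsilon=(1-\gamma)/(2L)$, which has polynomially many bits. By the
proposition, finding a rational $z$ with $\|f(z)-z\|\le\epsilon$ reduces to
\EOL. From any such $z$ we compute its profile by~\eqref{eq:decode} in
polynomial time. By Lemma~\ref{lem:approx}, this profile is a $1/L$-approximate
MPE.
\end{proof}

Lemmas~\ref{lem:hard} and~\ref{lem:member} together prove
Theorem~\ref{thm:main}.

\section{Conclusion}

We have reproved that computing an approximate MPE of a general-sum discounted
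stochastic game is \PPAD-complete. Once a single vector encodes both the
strategies and the values, the fixed-point equation is the Bellman optimality
condition itself. The proof then needs no matrix inverse, no linear program and
no analysis of Nash's map. The resulting error bound is linear in the residual,
and it does not depend on the size of the rewards or on the numbers of agents,
states and actions.

\end{document}
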